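\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmold}{Theorem}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmgap}{Theorem \ref{gap}}
\newtheorem*{thmex}{Theorem \ref{counter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
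\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\SL}{{\rm SL}}

\title[Gap theorems for special subvarieties]{Numerical criteria and gap theorems for special subvarieties in orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller-Stach and Zuo proved that a subvariety of an orthogonal Shimura variety is special if a cycle of special curves with Hirzebruch--H\"ofer proportionality deforms to a covering family and one of three side conditions holds. We replace the deformation by a condition on the numerical class of the cycle, and the proportionality equality by an inequality with an absolute constant. We also prove a gap, independent of dimension and level, for the logarithmic canonical degree of smooth subvarieties transversal to the boundary. Finally we find the exact side condition in their theorem. A surface in a Siegel threefold shows that it cannot be omitted, and answers a question of theirs in the negative.
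\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is how to recognize a special subvariety from finitely many special curves on it. Our starting point is the main theorem of M\"uller-Stach and Zuo in \cite{mz}. We fix the notation and then compare their statement with ours.

\subsection*{Notation}
Let $V$ be a rational quadratic space of signature $(2,n)$ and $\sD\subset\PP(V_\C)$ a component of its period domain. Let $M^0=\Gamma\backslash\sD$, where $\Gamma$ is a neat arithmetic group containing the image of a congruence subgroup of ${\rm Spin}(V)$. We fix a smooth projective toroidal compactification $M$ with simple normal crossing boundary $S$. A superscript $0$ indicates that the boundary has been removed.

Unless stated otherwise, $Y\subset M$ is a smooth irreducible subvariety of dimension $d\ge2$, transversal to $S$. We put $S_Y=Y\cap S$ and $T=T_Y(-\log S_Y)$. The space $V$ defines a weight two variation of Hodge structures $\V$, with logarithmic Higgs bundle $(E=E^{2,0}\oplus E^{1,1}\oplus E^{0,2},\theta)$. The line bundle $L=E^{2,0}$ is nef and big on $Y$. Applying $\theta$ twice gives the \emph{Griffiths--Yukawa coupling}
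$$
q:S^2T\longrightarrow L^{-2}.
$$
Set $\kappa=d$ if $q\ne0$ and $\kappa=d+1$ if $q=0$. We call
$$
R=K_Y+S_Y-\kappa L
$$
the \emph{defect class} of $Y$.

By a special curve $C$ in $Y$ we mean the normalization $\varphi:C\to Y$ of the closure of a one-dimensional special subvariety contained in $Y^0$. Its set of cusps is $S_C$, and we write
$$
\chi(C)=\deg\Omega^1_C(\log S_C),\qquad \delta(C)=R\cdot C .
$$
The \emph{Hirzebruch--H\"ofer proportionality} (HHP) is the case of equality in an upper bound for the degree of the logarithmic normal bundle $N_{C/Y}$; see Definition~\ref{hhp}. If $q|_{T_C}\neq0$, or if $q=0$, the difference of the two sides of that bound is exactly $\delta(C)$.

A class $\alpha\in N_1(Y)_\R$ is \emph{movable} if it has non-negative intersection with every effective divisor. As in \cite{mz}, $Y$ is \emph{covered by a smoothing} of a cycle $\sum a_iC_i$, $a_i>0$, if the $C_i$ are embedded and transversal to $S_Y$, and the cycle is a member of an irreducible family of curves which covers $Y$ and has smooth connected general member. The class of such a cycle is movable.

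\subsection*{Previous and new results}
By the Andr\'e--Oort theorem \cite{ts}, $Y^0$ is special if special curves are Zariski dense in it. Criteria involving only finitely many special subvarieties were given by M\"uller-Stach, Viehweg and Zuo \cite{mvz}, who used divisors, and then for curves as follows.

\begin{thmold}[Thm.~3.6 in \cite{mz}]
Suppose that $Y$ is covered by a smoothing of a cycle of special curves $C_i$, all with (HHP). Then $Y^0$ is special in each of the following cases:\\
(a) at some point of $C_1^0$ the kernel of the Higgs field of $Y$ on $E^{1,1}$ is defined over $\R$;\\
(b) $q|_{T_{C_i}}\ne0$ for all $i$;\\
(c) $q=0$.
\end{thmold}

Mohajer, M\"uller-Stach and Zuo \cite{mmz} extended this to Mumford--Tate varieties. They ask for a connected union of curves with (HHP) and with the same algebraic monodromy group as $Y^0$, together with a further condition (LIE). Both papers transport tensors along the curves. They therefore need exact proportionality and a configuration with large fundamental group. Our main result needs neither.

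\begin{thmmain}
Let $C_1,\dots,C_m$ be special curves in $Y$ with
$$
\delta(C_i)\le\tfrac1{17}\,\chi(C_i)\qquad(1\le i\le m),
$$
and assume that some real linear combination of their classes is non-zero and movable. Then $Y^0$ is special, of orthogonal type if $q\ne0$ and of unitary type if $q=0$.

Conversely, if $Y^0$ is special and contains a special curve, then such curves exist, with $m$ at most the Picard number of $Y$.
\end{thmmain}

The curves may be disjoint, their images may be singular, and nothing is required to deform. If $Y$ has Picard number one, a single curve is enough. In each of the cases (a), (b), (c) one has $\delta(C_i)=0$, so the theorem of \cite{mz} is included. The constant $1/17$ cannot be raised to $1$ (Example~\ref{threshold}).

The proof has two parts. The class $R$ is big unless $Y^0$ is special (Theorem~\ref{big}), and on a special curve $\delta$ is either zero or larger than $\chi/17$ (Proposition~\ref{spectral}). For $Y$ itself there is a gap of a different origin, which needs no curves.

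\begin{thmgap}
Either $Y^0$ is special of orthogonal type, and then $K_Y+S_Y\equiv dL$, or
$$
(K_Y+S_Y)\cdot L^{d-1}>\bigl(d+\sqrt{17}-4\bigr)\,L^d .
$$
\end{thmgap}

The constant $\sqrt{17}-4=0.123\ldots$ does not depend on $d$, $n$ or $\Gamma$. The numerical characterizations in \cite{mvz,movz,cgt} are by equalities. The gap rigidity theorems of Mok \cite{mok02} and Eyssidieux--Mok \cite{em} concern compact submanifolds and impose a condition at every point, such as non-degeneracy of $q$; that condition forces $R\equiv0$.

One would most like to drop (a), (b), (c) altogether, and even to use just one curve, as asked in \cite[Question~1.7]{mz} for $\Q$-simple monodromy. A curve with (HHP) has an \emph{index} $(K_Y+S_Y)\cdot C/L\cdot C\in\{d,d+1\}$. We show that under the smoothing hypothesis $Y^0$ is special if and only if all $C_i$ have the same index (Theorem~\ref{index}). This condition is not automatic.

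\begin{thmex}
There is a smooth projective toroidal compactification $M$ of the Siegel threefold of level $4$ and a smooth surface $Y\subset M$, transversal to the boundary, which is covered by a smoothing of a cycle of special curves with (HHP) and is not special. Its algebraic monodromy group is ${\rm Sp}_4$.
\end{thmex}

So the question has a negative answer. The example also shows that (LIE) cannot be omitted in \cite{mmz}.

We use several ideas from elsewhere. Theorem~\ref{big} is a counterpart for domains of type IV of Hwang's theorem on degenerate Gauss maps in ball quotients \cite{hw}; the local projective geometry in its proof is classical \cite{gh}. Intersection theory on the bundle of null directions goes back to Mok \cite{mok89,mok02}. Proposition~\ref{spectral} adapts to unitary local systems the eigenvalue argument of Hersch and Li--Yau \cite{ly}, which Abramovich \cite{ab} used for the gonality of modular curves.

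\section{Basic Setup}

Let $(\sV,\nabla)$ be the Deligne extension of $\V$ to $Y$, with Hodge filtration $L=\sF^2\subset\sF^1\subset\sV$ and bilinear form $(\ ,\ )$. The Higgs field identifies $T_M(-\log S)\otimes L$ with $E^{1,1}$. By transversality $T\otimes L$ is a subbundle of $E^{1,1}$ on $Y$. We denote its preimage in $\sF^1$ by $\widehat T$, and set
$$
Q=E^{1,1}/(T\otimes L)=\sF^1/\widehat T .
$$
Define a Higgs subbundle $F\subset E$ by
$$
F=\begin{cases}L\oplus(T\otimes L)\oplus E^{0,2}&\text{if }q\ne0,\\
L\oplus(T\otimes L)&\text{if }q=0.\end{cases}
$$
Then $\det F=\sO_Y(-R)$. As $\theta$ is nilpotent, $\det F$ lies in the kernel of the Higgs field of $\bigwedge^{{\rm rank}\,F}E$.

We recall two facts about polarized variations with unipotent local monodromy \cite{zuo,br,ff}. First, a subbundle of the logarithmic Higgs bundle which is killed by $\theta$ has nef dual. Second, if $s\neq0$ is a local holomorphic section with $\theta s=0$, Griffiths' curvature formula gives
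\begin{equation}\label{curv}
\partial_v\partial_{\bar v}\log|s|^2=\frac{|(\nabla^h_vs)^\perp|^2+|\theta_v^*s|^2}{|s|^2}
\end{equation}
off the boundary and the zeros of $s$. Here $\nabla^h$ is the Chern connection of the Hodge metric and $\perp$ is the component orthogonal to $s$. Since Hodge norms grow at most like powers of logarithms, $\log|s|^2$ extends across the boundary as a plurisubharmonic function.

\begin{lemma}\label{nef}
(i) $R$, $T^\vee$ and $Q$ are nef.\\
(ii) If $Y^0$ is special, then $R\equiv0$, and $Y^0$ is of orthogonal type if $q\ne0$ and of unitary type if $q=0$.
\end{lemma}

\begin{proof}
The subbundles $\det F$, $T\subset{\rm End}(E)$ and $Q^\vee=(T\otimes L)^\perp\subset E^{1,1}$ are killed by the respective Higgs fields. This gives (i). Part (ii) is \cite[Lemma~1.5]{mvz}.
\end{proof}

Let $C$ be a special curve and $\chi=\chi(C)$. It comes from a homomorphism $G={\rm Res}_{K/\Q}\SL_1(\mathbf B)\to{\rm Spin}(V)$, where $\mathbf B$ is a quaternion algebra over a totally real field $K$, and $G(\R)=\SL_2(\R)\times G_c$ with $G_c$ a power of ${\rm SU}(2)$. For a small neat congruence subgroup $\Gamma_1\subset G(\Q)$, the curve $\Gamma_1\backslash\HH$ is a finite \'etale cover of $C^0$. All degrees are multiplied by the same number on this cover, so we pass to it when comparing them. Each tensor construction on $\V_\C$ then splits as
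\begin{equation}\label{dec}
\bigoplus_{j\ge0}S^j\LL\otimes\U_j .
\end{equation}
Here $\LL$ has Higgs bundle $\sL\oplus\sL^{-1}$ with $\sL^2=\Omega^1_C(\log S_C)$, and $\U_j$ comes from a representation of $G_c$. If there are cusps, then $G_c$ is trivial. So $\U_j$ always extends to $C$, where it defines a polystable bundle $\sU_j$ of degree zero.

Since $h^{2,0}=1$, the non-unitary part of $\V_\C$ is either $S^2\LL$ or $\LL\otimes\U_1$ with $\U_1$ of rank two. This gives two cases.
\begin{enumerate}
\item[(I)] $q|_{T_C}\neq0$. Then $L\cdot C=\chi$, and $\varphi^*T_M(-\log S)$ is polystable of slope $-\chi$.
\item[(II)] $q|_{T_C}=0$. Then $L\cdot C=\chi/2$. The bundle $\varphi^*T_M(-\log S)$ is filtered by $T_C(-\log S_C)$ and its orthogonal for the quadratic form. The graded pieces are polystable of slopes $-\chi,-\chi/2,0$ and ranks $1,n-2,1$.
\end{enumerate}

\begin{definition}\label{hhp}
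The curve $C$ satisfies (HHP) if $\varphi^*T$ has slope $-\chi$ in case (I), and if the non-zero graded pieces of the induced filtration on $\varphi^*T$ have the same slopes as the ambient ones in case (II). The \emph{index} $\kappa(C)$ is $d+1$ if $q(T_C,\varphi^*T)=0$, and $d$ otherwise.
\end{definition}

This is \cite[Def.~1.4]{mz}, written for $\varphi^*T=T_C(-\log S_C)\oplus N_{C/Y}$ in place of $N_{C/Y}$.

\begin{lemma}\label{numerics}
If $C$ satisfies (HHP), then $(K_Y+S_Y)\cdot C=\kappa(C)\,L\cdot C$. Hence $\delta(C)=(\kappa(C)-\kappa)\,L\cdot C$.
\end{lemma}

\begin{proof}
Case (I) is clear. In case (II) the graded pieces of $\varphi^*T$ have ranks $1,d-1,0$ if $\kappa(C)=d+1$, and $1,d-2,1$ otherwise. So $-\deg\varphi^*T=\kappa(C)\chi/2$.
\end{proof}

A \emph{weakly special} subvariety is the image of $\sD_1\times\{y_2\}$, where $\sD_1\times\sD_2$ is a decomposition of the domain of a special subvariety induced by a splitting of its adjoint group over $\Q$. The smallest one containing $Y^0$ is the image of an orbit of $H(\R)^+$, where $H$ is the connected algebraic monodromy group of $Y^0$ \cite[Sect.~3]{moonen}.

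\begin{lemma}\label{ws}
A weakly special subvariety of $M^0$ of positive dimension is either special or a curve on a special surface. If its dimension is at least $3$, its domain is irreducible.
\end{lemma}

\begin{proof}
Identify a tangent space of $\sD$ with $\C^n$ and its standard bilinear form. The bisectional curvature of $v,w\ne0$ is a negative multiple of $|v|^2|w|^2+|v\cdot\bar w|^2-|v\cdot w|^2$. It can vanish only if $w\in\C\bar v$. Therefore both factors of a non-trivial totally geodesic product $\sD_1\times\sD_2\subset\sD$ have dimension one.
\end{proof}

\section{Bigness of the defect class}

Near a general point we identify $Y^0$ with a submanifold $\Omega\subset\sD\subset\PP(V_\C)$. A generator of $L$ is then a holomorphic map $\omega:\Omega\to V_\C$, and $\widehat T$ is spanned by $\omega$ and its first derivatives. We call $Y$ \emph{ruled} if a non-empty open part of $\Omega$ is a union of open pieces of projective lines.

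\begin{lemma}\label{ruled}
If $Y$ is ruled, then $Y^0$ is special. This applies in particular if $\Omega\subset\PP(W)$ for a subspace $W\subset V_\C$ of dimension $d+2$ which is not totally isotropic.
\end{lemma}

\begin{proof}
By the Ax--Lindemann theorem \cite{kuy}, a maximal irreducible algebraic subset of the preimage of $Y^0$ in $\sD$ maps onto a weakly special subvariety. So every point of an open part of $Y^0$ lies on a weakly special subvariety of positive dimension contained in $Y^0$. By Lemma~\ref{ws}, and since $d\ge2$, it lies on a special subvariety of dimension at most $d$. There are only countably many of these. By Baire's theorem one of them contains $Y^0$, and hence equals it.

In the second statement $\Omega$ is, near a general point, open in a quadric of dimension $d\ge2$. Such a quadric is a union of lines.
\end{proof}

Let $\widehat\nu\subset V_\C\otimes\sO_\Omega$ be the orthogonal of $\widehat T$ for $(\ ,\ )$. It is a holomorphic bundle of rank $n+1-d$. We have $\widehat\nu=\C\omega\oplus\nu$, where
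$$
\nu=\widehat\nu\cap\bar\omega^\perp=\widehat\nu\cap H^{1,1}
$$
is a real analytic subbundle. Each $\eta\in\widehat\nu_y$ defines a quadratic form on $T_y$, namely $\sigma_\eta(v,w)=(\eta,\partial_v\partial_w\omega)$.

\begin{proposition}\label{nondeg}
If $Y^0$ is not special, there are $y\in\Omega$ and $\eta\in\nu_y$ such that $\sigma_\eta$ is non-degenerate.
\end{proposition}

\begin{proof}
Let $N$ be the total space of $\widehat\nu$, of dimension $n+1$. Consider the holomorphic function $\Delta(y,\eta)=\det\sigma_\eta$ on $N$ and the map $\gamma:N\to V_\C$, $(y,\eta)\mapsto\eta$. The tangent vectors $(v,\dot\eta)$ of $N$ are described by
$$
(\dot\eta,\omega)=0,\qquad(\dot\eta,\partial_w\omega)+\sigma_\eta(v,w)=0\quad\text{for all }w .
$$
Thus $\ker d\gamma=\ker\sigma_\eta$.

Suppose that $\Delta=0$. On a small open subset of $N$ the map $\gamma$ has constant corank $k\ge1$, and its image is a manifold of dimension $n+1-k$. The tangent space of this manifold at $\eta$ is orthogonal to $\omega(y)$ for every $(y,\eta)$ in the fibre over $\eta$. So the fibre, which has dimension $k$, projects onto an open piece of a linear $\PP^k$. Then $Y$ is ruled, contrary to Lemma~\ref{ruled}. Hence $\{\Delta=0\}$ is a proper analytic subset of $N$.

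Suppose that it contains the total space of $\nu$. This is a real analytic submanifold of real codimension two. Its tangent spaces are therefore complex on a dense subset, and so everywhere. Thus $\nu$ is a holomorphic subbundle of $V_\C\otimes\sO_\Omega$. For a holomorphic section $\eta$ of $\nu$, the function $(\eta(y),\overline{\omega(y')})$ is holomorphic in $y$, antiholomorphic in $y'$ and zero for $y=y'$. So it vanishes identically. Fixing $y$, we find $\Omega\subset\PP(W)$ with $W=\bar\nu_y^{\,\perp}$. This space has dimension $d+2$ and contains $\omega(y)$ and $\overline{\omega(y)}$, which are not orthogonal. This again contradicts Lemma~\ref{ruled}.
\end{proof}

These arguments take place at a general point. For the next theorem we can therefore allow arbitrary singularities.

\begin{theorem}\label{big}
Let $Z\subset M$ be an irreducible subvariety of dimension $d\ge2$ which meets $M^0$. Let $Y\to Z$ be a projective resolution on which the reduced preimage $S_Y$ of $S$ has simple normal crossings. If $Z^0$ is not special, then $R=K_Y+S_Y-\kappa L$ is big.
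\end{theorem}

\begin{proof}
Now $F$ is only a subsheaf of $E$, but a local generator of $\det F=\sO_Y(-R)$ still gives a non-zero section $s$ of $\bigwedge^{{\rm rank}\,F}E$ with $\theta s=0$. The weights $\log|s|^2$ define a singular metric on $\sO_Y(R)$ with positive curvature current, smooth on a Zariski open subset.

Take $y$ in that subset and $\eta\in\nu_y$ as in Proposition~\ref{nondeg}. The Chern connection of $E^{1,1}$ is the $H^{1,1}$-component of $\nabla$. Since $\eta$ has type $(1,1)$ and is orthogonal to $\widehat T$, we get
$$
\bigl(\eta,\nabla^h_v(\theta_w\omega)\bigr)=\sigma_\eta(v,w).
$$
For each $v\ne0$ this is non-zero for some $w$. So $\nabla^h_v$ does not preserve $F$ at $y$, that is, $(\nabla^h_vs)^\perp\ne0$. By \eqref{curv} the curvature is strictly positive near $y$. The volume of a line bundle is at least the integral of the top power of the absolutely continuous part of any positive curvature current \cite{bo}. Hence $R$ is big.
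\end{proof}

\section{Null directions and the degree of the defect class}

We return to a smooth transversal $Y\subset M$ and assume for the moment that $q\ne0$. Let $\pi:\PP(T)\to Y$ be the bundle of lines in $T$. Put $\xi=c_1(\sO(1))$ and $\zeta=\xi-L$; we omit $\pi^*$ from the notation. The form $q$ cuts out a divisor $\Sigma\equiv2\zeta$ of null directions.

The rule $v\cdot w\otimes\omega\mapsto\nabla_v\nabla_w\omega$ defines an $\sO_Y$-linear map $S^2T\otimes L\to\sV/\widehat T$. Its composition with $\sV/\widehat T\to E^{0,2}$ is $q$. On $\Sigma$ it therefore induces a map
$$
\sigma:\sO(-2)\otimes L\longrightarrow Q .
$$

\begin{lemma}\label{null}
If $Y^0$ is not special, then $\sigma$ is generically non-zero on every irreducible component of $\Sigma$ which dominates $Y$.
\end{lemma}

\begin{proof}
Otherwise, over a small general $\Omega$, all forms $\sigma_\eta$ with $\eta\in\widehat\nu_y$ vanish on a component of $\{q=0\}\subset\PP(T_y)$ which varies holomorphically with $y$. We denote derivatives of $\omega$ by indices. Up to a unit, $q$ has the matrix $q_{ij}=(\omega_i,\omega_j)$.

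Let $d\ge3$. By Proposition~\ref{nondeg} we may assume that at each point some $\sigma_\eta$ is non-degenerate, and hence irreducible. Then $q$ is non-degenerate and every $\sigma_\eta$ is a multiple of $q$. So $\omega_{ij}\equiv q_{ij}\psi$ modulo $\widehat T$, for a holomorphic vector $\psi\notin\widehat T$. Let $W=\widehat T+\C\psi$. The symmetry of third derivatives gives
$$
q(u,v)\,\partial_w\psi\equiv q(u,w)\,\partial_v\psi\pmod W .
$$
Given $w$, choose $u,v$ with $q(u,w)=0$ and $q(u,v)\ne0$. It follows that $\partial_w\psi\in W$. So $W$ is a constant subspace of dimension $d+2$, not totally isotropic. This contradicts Lemma~\ref{ruled}.

Let $d=2$. Choose coordinates in which the component is given by $\partial_1$. Then $q_{11}=0$ and $\omega_{11}=a\omega+b\omega_1+c\omega_2$. We have $c\,q_{12}=(\omega_{11},\omega_1)=0$. If $q_{12}$ vanishes identically, then $q_{22}$ does not, and
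$$
c\,q_{22}=(\omega_{11},\omega_2)=\partial_1q_{12}-\tfrac12\partial_2q_{11}=0 .
$$
In both cases $c=0$. So the integral curves of $\partial_1$ are pieces of lines, which contradicts Lemma~\ref{ruled}.
\end{proof}

\begin{theorem}\label{gap}
Either $Y^0$ is special of orthogonal type, and then $K_Y+S_Y\equiv dL$, or
$$
(K_Y+S_Y)\cdot L^{d-1}>\bigl(d+\sqrt{17}-4\bigr)\,L^d .
$$
\end{theorem}

\begin{proof}
If $q=0$, then $K_Y+S_Y-(d+1)L$ is nef and the inequality holds. By Lemma~\ref{nef} we may thus assume that $q\ne0$ and that $Y^0$ is not special. Put $r=R\cdot L^{d-1}/L^d$. We must show $r>\sqrt{17}-4$, and may assume $r<1$.

\emph{Step 1: direct images.} The rational Chern classes of $\sV$ vanish, because the residues of $\nabla$ are nilpotent \cite[App.~B]{ev}. Hence
$$
c(T\otimes L)^{-1}=(1-L^2)\,c(Q).
$$
Write $c_k=c_k(Q)$, so that $c_1=R$. Since $\zeta$ is the tautological class of $T\otimes L$, we have $\pi_*\zeta^{d-1+k}=c_k-L^2c_{k-2}$. For $k\ge-1$ put
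$$
b_k=\binom{2d-3}{d-1-k}-\binom{2d-3}{d-3-k}=\frac{2k+1}{2d-1}\binom{2d-1}{d-1-k}.
$$
Then $b_{-1}=-b_0<0$, and $0\le b_k\le(2k+1)b_0$ for $k\ge0$. Expanding $\xi=\zeta+L$ gives
\begin{equation}\label{push}
\pi_*\bigl(\zeta^j\xi^{2d-3}\bigr)=\sum_{k=0}^{d-2+j}b_{k+1-j}\,c_k\,L^{d-2+j-k}\qquad(j=0,1,2).
\end{equation}

\emph{Step 2: positivity.} We claim that every irreducible component $\Sigma'$ of $\Sigma$ satisfies
\begin{equation}\label{pos}
(2\zeta+L+R)\cdot\xi^{2d-3}\cdot\Sigma'\ge0 .
\end{equation}
Suppose first that $\Sigma'$ dominates $Y$. By Lemma~\ref{null}, on a suitable resolution of $\Sigma'$ the image of $\sigma$ saturates to a line subbundle $A\subset Q$ of class $L-2\xi+J$, with $J$ effective. Then
$$
2\zeta+L+R=2\xi-L+R=c_1(Q/A)+J .
$$
Both $Q/A$ and $\xi$ are nef by Lemma~\ref{nef}, and \eqref{pos} follows. Otherwise $\Sigma'$ is the preimage of a prime divisor of $Y$. Then \eqref{pos} follows from \eqref{push} for $j=0,1$, since the coefficients there are non-negative and $Q$, $L$, $R$ are nef.

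\emph{Step 3: the estimate.} We sum \eqref{pos} over the components of $\Sigma\equiv2\zeta$, with multiplicities, and use \eqref{push} for $j=1,2$. The coefficient of $L^d$ is $2b_{-1}+b_0=-b_0$. So
$$
b_0L^d\le\sum_{k=1}^d\Bigl((2b_{k-1}+b_k)\,c_k+b_{k-1}\,c_1c_{k-1}\Bigr)L^{d-k}.
$$
As $Q$ and $L$ are nef, $c_kL^{d-k}$ and $c_1c_{k-1}L^{d-k}$ are at most $R^kL^{d-k}$ \cite[Cor.~2.6]{dps}. By the Khovanskii--Teissier inequalities, $R^kL^{d-k}\le r^kL^d$. Dividing by $b_0L^d$ we obtain
$$
1\le\sum_{k=1}^d(8k-2)r^k .
$$
In particular $r>0$, and the sum is strictly smaller than the infinite series, whose value is $(6r+2r^2)/(1-r)^2$. Hence $r^2+8r-1>0$, that is, $r>\sqrt{17}-4$.
\end{proof}

\section{Cycles of special curves}

\begin{proposition}\label{spectral}
For a special curve $C$ in $Y$, either $\delta(C)=0$ or
$$
\delta(C)\ge\frac{975}{16384}\,\chi(C)>\frac1{17}\,\chi(C).
$$
\end{proposition}

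\begin{proof}
We work on the congruence cover $\Gamma_1\backslash\HH$ of Section~1, whose hyperbolic area is $2\pi\chi$. We use the following known bound. On the $L^2$-sections of a local system coming from a representation of $G_c$, the Laplacian has spectrum in $\{0\}\cup[\lambda,\infty)$, where
$$
\lambda=\tfrac14-\bigl(\tfrac7{64}\bigr)^2=\tfrac{975}{4096}.
$$
Indeed, the coordinates of such a section are functions on the congruence quotient $\Gamma_1\backslash G(\R)$. So this is the archimedean bound of Kim--Sarnak and Blomer--Brumley \cite{bb} for ${\rm GL}_2$ over $K$, transferred to $G$ by the Jacquet--Langlands correspondence and \cite{ll}.

Assume $\delta(C)\neq0$, so that $\delta(C)>0$ by Lemma~\ref{nef}. The line bundle $A=\varphi^*\det F$ has degree $-\delta(C)$. It lies in the kernel of the Higgs field of a variation of the form \eqref{dec}, that is, in $\bigoplus_j\sL^{-j}\otimes\sU_j$. If its projection to a summand with $j\ge1$ is non-zero, semistability gives $\delta(C)\ge\chi/2$. So let $A\subset\sU_0$.

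The group $\Gamma_1$ is dense in $G_c$. Hence the irreducible summands of $\U_0$ come from representations of $G_c$, and those of rank one are trivial. If $A$ has a non-zero projection to an irreducible summand of rank $e\ge2$, let $\U$ be that summand. Otherwise $A$ is a non-constant line in a trivial bundle. We can then project it to a trivial summand $\U$ of rank $e=2$ in which it is still non-constant. In both cases let $A'$ be the saturation of the image of $A$, so that $-\deg A'\le\delta(C)$. Let $\Pi$ be the orthogonal projector onto $A'$, a smooth section of ${\rm End}(\U)$ on $C$.

If $\U$ is irreducible, the $L^2$-projection of $\Pi$ to the parallel sections is ${\rm id}/e$, by Schur's lemma. If $\U=\C^2$, we arrange the same by moving $A'$ with an element of $\SL_2(\C)$. This is possible by Hersch's lemma: a finite measure without atoms on the sphere has a M\"obius translate with centre of mass zero.

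Pointwise we have $|\Pi-{\rm id}/e|^2=1-1/e\ge1/2$. The Chern--Weil formula for a subbundle of a flat unitary bundle reads $\int|\nabla\Pi|^2=-4\pi\deg A'$. Therefore
$$
4\pi\,\delta(C)\ge\int|\nabla\Pi|^2\ge\lambda\int|\Pi-{\rm id}/e|^2\ge\lambda\pi\chi .
$$
This gives $\delta(C)\ge\lambda\chi/4$, as claimed.
\end{proof}

\begin{theorem}\label{main}
Let $C_1,\dots,C_m$ be special curves in $Y$ with $\delta(C_i)\le\chi(C_i)/17$ for all $i$, and assume that some real linear combination of their classes is non-zero and movable. Then $Y^0$ is special, of orthogonal type if $q\ne0$ and of unitary type if $q=0$.

Conversely, if $Y^0$ is special and contains a special curve, then such curves exist, with $m$ at most the Picard number of $Y$.
\end{theorem}

\begin{remark}
For one particular class a bound on average is enough. Let the $C_i$ be of type (I), with $\sum a_iC_i\equiv tL^{d-1}$ for some $t>0$. If $\sum a_i\delta(C_i)\le(\sqrt{17}-4)\sum a_i\chi(C_i)$, then $Y^0$ is special by Theorem~\ref{gap}.
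\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{spectral} we have $R\cdot C_i=0$ for all $i$. So $R\cdot\alpha=0$ for a movable class $\alpha\neq0$. A non-zero linear form which is non-negative on the pseudo-effective cone is positive on its interior. Hence $R$ is not big, and $Y^0$ is special by Theorem~\ref{big}. The type is given by Lemma~\ref{nef}.

Conversely, let $Y^0$ be special. Then $\delta$ vanishes on all curves. The Hecke translates in $Y^0$ of one special curve are Zariski dense. Let $W\subset N_1(Y)_\R$ be the span of their classes. A big class is a sum of an ample and an effective class, so it is positive on one of these curves. Thus $W^\perp$ is disjoint from the open convex cone of big classes. By the Hahn--Banach theorem there is a linear form $\alpha\ne0$ which vanishes on $W^\perp$ and is non-negative on that cone. Then $\alpha$ is movable and lies in $W$. It remains to choose a basis of $W$ among the curves.
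\end{proof}

We now determine what is needed in the situation of \cite{mz}.

\begin{theorem}\label{index}
Let $Y$ be covered by a smoothing of a cycle $\sum a_iC_i$ of special curves with (HHP). Then $Y^0$ is special if and only if all $C_i$ have the same index. Each of the conditions (a), (b), (c) of the introduction implies $\kappa(C_i)=\kappa$, and hence $\delta(C_i)=0$, for all $i$.
\end{theorem}

\begin{proof}
The last statement is immediate for (b) and (c). Under (a), the polarization is definite on the real points of the kernel $(T\otimes L)^\perp$ at the given point, so $q$ is non-degenerate there. The discriminant of $q$ is a section of $\sO_Y(2R)$. If it is non-zero at one point of $C_i$, then $\kappa(C_i)=d=\kappa$. So $R\cdot C_i=0$ by Lemma~\ref{numerics}, and the discriminant has no zero on $C_i$. Since the cycle is connected, this applies to every $C_i$.

If $Y^0$ is special, then $\kappa(C_i)=\kappa$ for all $i$, by Lemmas~\ref{nef} and~\ref{numerics}. If all indices equal $d$, then $q\ne0$ and $\delta(C_i)=0$, so Theorem~\ref{main} applies.

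There remains the case where all indices equal $d+1$. Here we use parallel transport, in the spirit of \cite[Sect.~3]{mz}. On each $C_i$ the bundle $L\oplus(T\otimes L)$ is a Higgs subbundle of degree zero. By \eqref{curv}, applied to its determinant, it is stable under $\nabla^h$ and $\theta^*$. So $\widehat T|_{C_i}$ is stable under $\nabla$.

Near each point $p$ of the cycle there is a unique $\nabla$-stable subbundle of $\sV$ with fibre $\widehat T_p$. This is clear for $p\in Y^0$. If $p\in S_Y$, transversality shows that $p$ lies on only one boundary component and that $\widehat T_p$ is stable under the nilpotent residue. In a Deligne frame the $\nabla$-stable subbundles are exactly the constant ones preserved by the residue, which proves the assertion. The same uniqueness holds on each $C_i$. Hence these germs glue to a local subsystem of rank $d+1$ on $U^0$, for a connected neighbourhood $U$ of the cycle. On a component of the preimage of $U^0$ in the universal cover of $Y^0$ it is a fixed subspace $W\subset V_\C$. The space $\PP(W)$ contains the period point $y$ of a point of $C_1^0$.

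Choose a general member $C_z\subset U$ of the covering family. The connected algebraic monodromy group $H'$ of $C_z^0$ preserves $W$. It is normal in the group $H$ of $Y^0$. Indeed, the open curves form a topological fibration over a Zariski open set of parameters, and the fundamental group of the total space has image of finite index in $\pi_1(Y^0)$. Moreover $H'(\R)$ is not compact, because the period map of $C_z^0$ is not constant.

Let $\sD_H=H(\R)^+y$. If $\dim\sD_H=2$, then $\dim\sD_H=d$. Otherwise $\sD_H$ is irreducible by Lemma~\ref{ws}. Then $H'(\R)$ contains the only non-compact factor of $H(\R)^+$, so $\sD_H\subset\PP(W)$, and again $\dim\sD_H=d$. Thus $Y^0$ is weakly special, and special by Lemma~\ref{ws}.
\end{proof}

\section{A non-special surface in a Siegel threefold}

Since ${\rm Sp}_4={\rm Spin}(2,3)$, the moduli space $A_2(4)$ of principally polarized abelian surfaces with level $4$ structure is an orthogonal Shimura variety. Its tangent spaces are the spaces $S^2H^{0,1}$, and the Griffiths--Yukawa coupling is the determinant.

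We recall the Igusa compactifications $A_2^*(2)$ and $X=A_2^*(4)$; see \cite{hs,we}. Ordering the Weierstrass points identifies $A_2^*(2)$ with $\overline M_{0,6}$. The fifteen divisors $D_{ij}$ form the toroidal boundary. The ten pairwise disjoint divisors $D_{ijk}$ are the closures of the loci of products of elliptic curves; the two factors are the double covers of the two components of the stable rational curve, branched at their four special points.

The variety $X$ is a smooth projective toroidal compactification. It is a Galois cover of $\overline M_{0,6}$ with group $\Gamma(2)/\pm\Gamma(4)=(\Z/2)^9$, unramified over $M_{0,6}$. The units on $M_{0,6}$ modulo constants form the group $H^1(M_{0,6},\Z)=\Z^9$. So the function field of $X$ is obtained by adjoining the square roots of all these units. Each $D_I$ is locally defined by a cross-ratio. Hence the cover is given locally by extracting square roots $u_I$ of the equations of the $D_I$.

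\begin{theorem}\label{counter}
There is a smooth projective toroidal compactification $M$ of $A_2(4)$ and a smooth surface $Y\subset M$, transversal to the boundary, which is covered by a smoothing of a cycle of special curves with (HHP) and is not special. Its algebraic monodromy group is ${\rm Sp}_4$.
\end{theorem}

\begin{proof}
The surface parametrizes the Jacobians of the curves
$$
y^2=(x^2-a^2)(x^2-b^2)(x-c).
$$

\emph{Step 1: the surface at level two.} Let $Z\subset\overline M_{0,6}$ be the closure of the set of configurations
$$
(x_1,\dots,x_6)=(a,-a,b,-b,\infty,c).
$$
If $p:\overline M_{0,6}\to\overline M_{0,5}$ forgets $x_6$, then $Z=p^{-1}(\ell)$, where $\ell$ is the line $x_1+x_2=x_3+x_4$. This line meets the boundary of $\overline M_{0,5}$ in four points. At $a=0$ and $b=0$ it crosses $D_{12}$ and $D_{34}$ transversally. At $a=b$ and $a=-b$ it passes through $D_{13}\cap D_{24}$ and $D_{14}\cap D_{23}$, transversally to both branches.

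Being the universal curve over $\ell$, the surface $Z$ is the blow-up of the plane with coordinates $(a:b:c)$ in the seven points
$$
(0:0:1),\quad(0:1:0),\quad(1:0:0),\quad(1:\pm1:\pm1).
$$
The normal crossing divisor $Z\setminus M_{0,6}$ consists of the exceptional curves and the strict transforms of the lines $a=0$, $b=0$, $a=\pm b$, $c=\pm a$, $c=\pm b$.

\emph{Step 2: smoothness and transversality.} Let $Y$ be an irreducible component of the preimage of $Z$ in $X$. Away from the fibres over $a=\pm b$, the surface $Z$ is transversal to all strata of $\bigcup D_I$. There its full preimage is smooth and transversal to the boundary.

Consider the fibre over $a=b$; the other one is symmetric. The unit $f=(x_1-x_3)/(x_4-x_2)$ equals $1$ on $Z$. Since $\sqrt f$ is a rational function on $X$, we may choose its sign so that it equals $1$ on $Y$. On $\overline M_{0,5}$ the function $f$ is a quotient of local equations of $D_{13}$ and $D_{24}$, and $p^*D_{ij}=D_{ij}+D_{ij6}$. A point of the fibre does not lie on both $D_{136}$ and $D_{246}$. By symmetry assume that it is not on $D_{246}$. After absorbing a unit into $u_{24}$, the local equation of $Y$ is one of
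$$
u_{24}=u_{13},\qquad u_{24}=u_{136},\qquad u_{24}=u_{13}u_{136}.
$$
So $Y$ is smooth. Moreover, the Galois cover $h:Y\to Z$ is everywhere given locally by extracting square roots of the equations of the branches of $Z\setminus M_{0,6}$.

Let $M\to X$ be the blow-up of the reduced preimages of $D_{13}\cap D_{24}$ and $D_{14}\cap D_{23}$. These are disjoint unions of smooth closed boundary strata, so $M$ is a smooth projective toroidal compactification. The centre cuts out a Cartier divisor on $Y$, so $Y$ is isomorphic to its strict transform. Near the centre the strict transform lies in the chart $u_{24}=u_{13}v$. The three equations become
$$
v=1,\qquad u_{136}=u_{24},\qquad u_{136}=v .
$$
As $\{u_{136}=0\}$ is not part of the boundary, $Y\subset M$ is transversal to the boundary in all three cases.

\emph{Step 3: the curves.} Let $A_1=Z\cap D_{126}$ and $A_2=Z\cap D_{346}$ be the exceptional curves over $(0:1:0)$ and $(1:0:0)$. They are the only components of $Z\setminus M_{0,6}$ which do not lie in the toroidal boundary. Let $B$ be the strict transform of the line $c=0$. Then $B^2=-1$, and $B$ meets $Z\setminus M_{0,6}$ transversally in four points: one on each $A_i$, and the two cusps $a=\pm b$. By the local form of $h$, the reduced preimages of $A_1$, $A_2$ and $B$ are smooth and transversal to $S_Y$.

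Let $C$ be a component of $h^{-1}(B)$. The genus two curves over $C$ have the automorphism $(x,y)\mapsto(-x,iy)$, with eigenvalues $i$ and $-i$ on $H^{0,1}$. Its invariants in $S^2H^{0,1}$ are spanned by one tensor of rank two. So $C$ is the image of the fixed locus of this automorphism in Siegel space, a special curve of type (I). With $e=\deg h$ we have
$$
(h^*B)^2=-e,\qquad\chi(h^*B)=e\bigl(-2+\tfrac12+\tfrac12+1+1\bigr)=e .
$$
The components of $h^*B$ are disjoint and conjugate under the Galois group. Hence $\deg N_{C/Y}=-\chi(C)$. So $C$ satisfies (HHP) and has index $2$.

Let $C$ be a component of $h^{-1}(A_1)$; the case of $A_2$ is the same. It parametrizes the products of a varying elliptic curve with the double cover branched at $b,-b,\infty,0$, which has $j=1728$. So $C$ is a special curve of type (II). Along $C$ the three summands of $S^2H^{0,1}$ have degrees $-\chi$, $-\chi/2$ and $0$. The automorphism $(1,-1)$ of the product lies in $\Gamma(2)$ and acts on these summands by $1,-1,1$. Locally on $X$ it is the map $u_{126}\mapsto-u_{126}$, which preserves $Y$ and acts non-trivially on it. Therefore $T|_C$ is the sum of the first two summands. So $C$ satisfies (HHP) and has index $3$.

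\emph{Step 4: conclusion.} The cycle $h^*(A_1+A_2+B)$ is the pullback of the line $c=0$ under the generically finite morphism $Y\to\PP^2$. By Bertini's theorem the pullback of a general line is smooth and connected. So $Y$ is covered by a smoothing of this cycle. Both indices occur, and $Y^0$ is not special by Theorem~\ref{index}. By Lemma~\ref{ws} the smallest weakly special subvariety containing $Y^0$ is then $A_2(4)$. Hence the algebraic monodromy group is ${\rm Sp}_4$.
\end{proof}

\begin{remark}
The components $C_i$ of this cycle meet only in $Y^0$. So $\bigcup C_i^0$ is connected, and it is a deformation retract of $U^0$ for a suitable neighbourhood $U$ of the cycle. Its algebraic monodromy group therefore contains that of a nearby general member. As in the proof of Theorem~\ref{index}, the latter contains a non-trivial connected normal subgroup of ${\rm Sp}_4$, and so equals ${\rm Sp}_4$. Thus $Y$ satisfies the conditions (BIG) and (RPC) of \cite{mmz} without being special. A single component of $h^*B$ has $\delta=0$, which shows that movability cannot be dropped from Theorem~\ref{main}.
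\end{remark}

\begin{example}\label{threshold}
Some bound on $\delta$ is needed in Theorem~\ref{main}. Let $Z'$ be the fibre of $\overline M_{0,6}\to\overline M_{0,4}$ over $(x_1,\dots,x_4)=(0,\infty,1,-1)$, and let $Y'$ be a component of its preimage in $X$. It is smooth and transversal to the boundary, with trivial normal bundle. Hence $K_{Y'}+S_{Y'}\equiv3L$. A non-degenerate ternary form does not vanish on a plane, so $\kappa=2$ and $R\equiv L$. In particular $Y'$ is not special.

The curve $x_6=-x_5$ is a full fibre of the cross-ratio $x_6/x_5:Z'\to\PP^1$. So its pullback to $Y'$ is movable. The components of the pullback parametrize the curves $y^2=x(x^2-1)(x^2-x_5^2)$. As in Step~3 they are special of type (I), and they have $\delta=\chi$. So the constant $1/17$ cannot be replaced by $1$.
\end{example}

We have not determined the best constants in Theorems~\ref{gap} and~\ref{main}. We also leave open the following question. A positive answer would allow the bound in Theorem~\ref{main} to be imposed only on average, with a possibly smaller constant.

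\begin{question}
Is there an absolute constant $\varepsilon>0$ such that $R-\varepsilon L$ is pseudo-effective for every smooth transversal $Y$ of dimension at least two which is not special?
\end{question}

\end{document}
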